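\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\qed}{\rule{2mm}{2mm}\medskip}
\newenvironment{proof}{\noindent{\bf Proof:}~}{~\qed}

\begin{document}

\begin{center}
{\bf \LARGE Heffter Arrays and Biembeddings \\
\vspace*{1.0ex}
without Currents or Rotations}

\vspace*{3.0ex}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Archdeacon proved that a Heffter array with compatible orderings gives a face 2-colorable embedding of a complete graph in an orientable surface. We give a short proof that quotes no other result. The rows and the columns define two permutations of the edges, and we attach a disc along each of their cycles. A one-line identity shows that the discs form a surface.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{introduction}
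%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We revisit the theorem that connects Heffter arrays with graphs on surfaces. The rows of such an array decompose a complete graph into closed trails, and so do its columns. The theorem gives a condition under which the two families of trails are the faces of a single embedding. Our aim is to prove it by the most direct route.

Archdeacon \cite{A} introduced these arrays and proved the following as his Theorem 1.1. The terms are defined in Section \ref{heffter}.

\begin{theorem}\label{main}
Suppose that a Heffter array $H(m,n;s,t)$ has compatible orderings $\omega_r$ of its rows and $\omega_c$ of its columns. Then $K_{2ms+1}$ embeds in an orientable surface with each edge on one face of size $s$ and one face of size $t$. If in addition both orderings are simple, then every face is bounded by a simple cycle.
\end{theorem}

An embedding whose faces can be properly 2-colored is a {\em biembedding}. Dinitz and Mattern \cite{DM} used Theorem \ref{main} to biembed Steiner triple systems with cycle systems, and Pasotti and Dinitz \cite{PD} survey its many later applications.

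Archdeacon's proof converts the array into a current graph with one face and then appeals to the theory of derived embeddings \cite{GT}. The simplest earlier proof we know is that of Costa, Pasotti and Pellegrini \cite[Theorem 3.4]{CPP}; see also \cite{CM}. They define a permutation of the nonzero group elements by two cases according to sign, show that it is a single cycle, and lift it to a rotation on the graph. They then quote the Heffter--Edmonds theorem, which turns a rotation into an embedding, and recover the faces by tracing them, again in two cases.

The Heffter--Edmonds theorem is itself proved by attaching discs along the traced faces. But the array displays the faces from the start, so the trip from the array to a rotation and back to the faces can be left out. We also use each edge in one direction only, which removes the cases. What remains is the identity (\ref{identity}) below.

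The embedding is Archdeacon's, and the tools are classical. He lists the faces in \cite[Section 3]{A} and remarks that a full proof would show them to meet without pinch points; we carry out that check directly on the array. Sewing discs onto the blocks of two designs and inspecting the vertices is standard for triple systems \cite{GG}, and describing a surface by two permutations is the idea behind hypermaps \cite{C}.

Section \ref{heffter} gives the definitions. The proof occupies Sections \ref{discs} and \ref{relation}, and Section \ref{conclusion} records where each hypothesis is used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Heffter arrays and their orderings}\label{heffter}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Put $v=2ms+1$. A {\em half-set} of $\mathbb Z_v$ is a set $L$ of nonzero elements containing exactly one of $a$ and $-a$ for each $a\neq 0$. A {\em Heffter array} $H(m,n;s,t)$ is an $m\times n$ array with $s$ filled cells in each row and $t$ in each column, whose entries are the elements of a half-set $L$, and whose rows and columns all sum to 0 in $\mathbb Z_v$. Figure \ref{array} reproduces an example from \cite{A}.

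\begin{figure}[htb]
$$
\begin{array}{|c|c|c|c|} \hline
1 & -2 & -10 & 11 \\ \hline
-8 & 6 & -3 & 5 \\ \hline
7 & -4 & -12 & 9 \\ \hline
\end{array}
$$
\caption{\label{array} An $H(3,4;4,3)$ with entries in $\mathbb Z_{25}$}
\end{figure}

An {\em ordering of the rows} is a permutation $\omega_r$ of $L$ whose cycles are the rows, each in some cyclic order. An ordering $\omega_c$ of the columns is defined in the same way. The two are {\em compatible} if $\omega_r\circ\omega_c$ is a single cycle on $L$.

An ordering is {\em simple} if each of its cycles $(a_1,\dots,a_k)$ has distinct partial sums $a_1+\dots+a_i$, $1\le i\le k$. Since the total is 0, starting the cycle elsewhere translates these sums and reversing it negates them. Thus the starting point is irrelevant, and the inverse of a simple ordering is simple.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Orientable embeddings from two permutations}\label{discs}
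%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $G$ be a finite connected simple graph in which each edge has been given a direction. A {\em successor map} is a permutation of $E(G)$ that sends each edge to an edge starting where it ends. Its cycles are closed trails that partition $E(G)$. A disc attached along such a trail has a {\em corner} between each two consecutive edges.

\begin{lemma}\label{sew}
Let $R$ and $C$ be successor maps such that the edges leaving each vertex form a single cycle of $R\circ C^{-1}$. Then $G$ has an orientable embedding whose faces are the cycles of $R$ and the cycles of $C$.
\end{lemma}

\begin{proof}
Attach a disc to $G$ along each cycle of $R$ and along each cycle of $C$. Every edge lies on exactly two discs, one of each kind, so the resulting compact connected space is a surface except possibly at the vertices.

At a vertex $x$ each edge borders one $R$-corner and one $C$-corner, so the corners at $x$ link up into closed chains. From an outgoing edge $e$ the $C$-corner leads to the incoming edge $C^{-1}(e)$, and from there the $R$-corner leads to the outgoing edge $R\circ C^{-1}(e)$. By hypothesis, one chain therefore passes through all the outgoing edges. Every corner borders an outgoing edge, so this is the only chain, and the corners form a disc around $x$.

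Orient the $R$-discs along their trails and the $C$-discs against theirs. The two discs on any edge induce opposite directions on it, so the surface is orientable.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relating Heffter arrays and embeddings}\label{relation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof} (of Theorem \ref{main})
Take $\mathbb Z_v$ as the vertex set of $K_v$. For $a\in L$ let $(x,a)$ denote the edge directed from $x$ to $x+a$. As $L$ is a half-set, every edge gets exactly one such name. Define successor maps
$$
R(x,a)=(x+a,\ \omega_r(a)), \qquad C(x,a)=(x+a,\ \omega_c^{-1}(a)).
$$
Then
\begin{equation}\label{identity}
R\circ C^{-1}(x,a)\;=\;R(x-\omega_c(a),\ \omega_c(a))\;=\;(x,\ \omega_r\circ\omega_c(a)).
\end{equation}
Since the orderings are compatible, Lemma \ref{sew} applies. So $K_v$ has an orientable embedding with each edge on one $R$-face and one $C$-face.

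Along an $R$-face the second coordinate runs through a row and first returns after $s$ steps. By then the first coordinate has increased by the row sum, which is 0. Hence the face has size $s$. Its vertices are a translate of the partial sums of the row, so they are distinct when $\omega_r$ is simple. The same argument applies to the $C$-faces, with $t$ and $\omega_c^{-1}$ in place of $s$ and $\omega_r$.
\end{proof}

For an example, order the rows of Figure \ref{array} from left to right and the columns from top to bottom. These orderings are compatible, because
$$
\omega_r\circ\omega_c=(1,6,-12,11,-8,-4,-10,5,7,-2,-3,9).
$$
Listed by their vertices, the faces are the translates modulo 25 of
$$
\begin{array}{ll}
R: & (0,1,-1,-11),\quad (0,-8,-2,-5),\quad (0,7,3,-9),\\[0.5ex]
C: & (0,1,8),\quad (0,-2,-6),\quad (0,-10,3),\quad (0,11,-5).
\end{array}
$$
At vertex 0, the triangle $(0,1,8)$ leads from the edge $0\to1$ to the edge $8\to0$. The quadrilateral $(8,0,6,3)$ then leads to $0\to6$, as (\ref{identity}) predicts. There are 25 vertices, 300 edges and 175 faces, so the surface has genus 51.

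%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Each hypothesis of Theorem \ref{main} enters the proof at one place.

\begin{center}
\begin{tabular}{|l|l|} \hline
{\bf hypothesis} & {\bf use} \\ \hline\hline
$L$ is a half-set & the pairs $(x,a)$ are the edges of $K_v$ \\ \hline
compatible orderings & one chain of corners at each vertex \\ \hline
zero sums & the faces close after $s$ and $t$ steps \\ \hline
simple orderings & no face repeats a vertex \\ \hline
\end{tabular}
\end{center}

For arbitrary orderings, (\ref{identity}) shows that the chains of corners at each vertex correspond to the cycles of $\omega_r\circ\omega_c$. So these discs form a surface exactly when the orderings are compatible. Otherwise they form a pseudosurface, as noted in \cite{BCDY}.

The proof does not use that the group is cyclic. It applies unchanged to any generating set $L$ of a finite abelian group with $L\cap(-L)=\emptyset$, and then embeds the Cayley graph with connection set $L\cup(-L)$. This includes the biembeddings of complete multipartite graphs obtained from relative Heffter arrays in \cite{CPP}.

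\end{document}
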